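\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Strong singular hypersurfaces with a $C^1$ metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ori noted in 1999 that he knew no singular hypersurface with a regular $C^0$ metric which is strong on an open subset. We construct spacelike hypersurfaces with a $C^1$ metric which are strong at every point. Almost every causal geodesic arriving at any given point is crushed to zero volume, and it can be arranged that no causal geodesic at all is weak. We also show that a $C^{1,\alpha}$ metric forces almost every timelike geodesic to be weak if and only if $\alpha>1/2$.
\end{abstract}

Ori \cite{ori99} proved that a spacelike singularity with a continuous metric, which Nolan \cite{nolan} had proposed as a strong one, is weak in the classification of Tipler \cite{tipler} and of Ellis and Schmidt \cite{es}. He added that a $C^0$ metric does permit strong behavior on a subset of measure zero of a singular hypersurface, but that he knew no case in which such behavior fills the hypersurface or an open part of it. He later published an explicit strong singularity with a $C^0$ metric \cite{ori00}, and this is still the example quoted in work on continuous extensions \cite{sbierski,mosani}. In this note we construct hypersurfaces of the missing kind, and we find the H\"older exponent above which weakness is restored along almost every timelike geodesic.

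Let $V\ge0$ be the volume (the area, in the null case) spanned by three (two) independent Jacobi fields which are orthogonal to a causal geodesic and vanish at some base point on it. The geodesic is {\it weak} if $V$ has a finite non-zero limit for all base points close to the singularity. It is {\it strong in Tipler's sense} if $V\to0$ for every base point. We prove three statements.

\begin{itemize}
\item[(A)] {\it There is a $C^{1,1/2}$ metric on $\mathbb R^4$, smooth and globally hyperbolic for $t<0$ and flat for $t\ge0$, with the following properties. The scalar curvature is unbounded along every causal geodesic approaching the spacelike hypersurface $\Sigma=\{t=0\}$. At every point of $\Sigma$, for almost every timelike and almost every null direction, all geodesics arriving in that direction are strong in Tipler's sense. The remaining timelike and null geodesics form sets of Liouville measure zero.}

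\item[(B)] {\it There is a metric, of class $C^{1,\alpha}$ for all $\alpha<1/2$, which has all the other properties in {\rm(A)}, and in which every causal geodesic satisfies, for every base point,}
\[
\liminf V=0\quad\mbox{\it or}\quad\limsup V=\infty .
\]
{\it In particular, no causal geodesic is weak.}

\item[(C)] {\it Let a Lorentzian metric be of class $C^{1,\alpha}$, $\alpha>1/2$, on a four-manifold, and smooth on an open subset $\mathcal M$. Then the timelike geodesics of $\mathcal M$ which end on $\partial\mathcal M$ and are not weak form a set of Liouville measure zero.}
\end{itemize}

By (A), the exponent in (C) is sharp. In (B), each causal geodesic either carries an unbounded Jacobi field or satisfies Tipler's condition in its $\liminf$ form \cite{ck}; compare the deformationally strong singularities of Ref.~\cite{ori00}.

The examples are stacks of thin layers which act as arrays of lenses. The volume then behaves like a Riesz product, which tends to zero almost everywhere \cite{zygmund}. The proof of (C) rests on the gain of half a derivative familiar from velocity averaging \cite{glps}, and on frequency truncation of the metric as used for rough wave equations \cite{tataru}. Oscillation along trajectories was exploited in a related way by Champagnat and Jabin \cite{cj}, who proved that Newton's equation is well posed almost everywhere for bounded forces in $H^{3/4}$.

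We use the coordinate $t$ as the evolution parameter, and an overdot denotes $d/dt$. Geodesics of mass $m$ ($m=0$ for null ones) obey Hamilton's equations with $H(t,\bx,\bp)=-p_t$. Jacobi fields correspond to solutions $(\delta\bx,\delta\bp)$ of the linearized equations at fixed $t$ and $m$. Three such solutions form the columns of a pair of $3\times3$ matrices $(X,\Pi)$, and we put $D=\det X$. For a timelike geodesic with proper time $\tau$ we have $V=\sqrt{-g}\,(dt/d\tau)|D|$. For a null geodesic $\bp\cdot\delta\bx$ is conserved, and it vanishes for the two fields that define $V$. If we complete these by a solution with $\bp\cdot\delta\bx=1$, then $V$ equals $|D|$ times the spatial volume density times the spatial norm of $\bp$.

With a $C^1$ metric, the geodesic equation bounds the logarithmic derivative of the time component of the tangent, so the tangent has a finite non-zero limit at the endpoint. Hence $V/|D|$ has a finite positive limit, and it suffices to study $D$. The only coefficient of the linearized equations which can be unbounded is $H_{\bx\bx}$. We remove it by setting $Q=\int^tH_{\bx\bx}\,dt'$ and $\bY=\delta\bp+Q\,\delta\bx$, which gives
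\begin{equation}
\delta\dot\bx=H_{\bp\bp}(\bY-Q\,\delta\bx)+H_{\bp\bx}\,\delta\bx ,\qquad
\dot\bY=Q\,\delta\dot\bx-H_{\bx\bp}(\bY-Q\,\delta\bx).
\label{lin}
\end{equation}

\medskip
We first analyze a single layer, in which
\begin{equation}
\begin{split}
ds^2&=e^{2U(t,x)}(-dt^2+dx^2)+dy^2+dz^2,\\
H&=\big[p_x^2+e^{2U}(m^2+p_y^2+p_z^2)\big]^{1/2}.
\end{split}
\label{metric}
\end{equation}
Let $K(\theta)=\sum_{r\ge1}c_r\cos r\theta$ be a non-zero trigonometric polynomial, and put
\[
\tilde K(\theta)=\sum_r\frac{c_r}{r}\sin r\theta,\qquad
P(\theta)=\frac1{\sqrt{2\pi}}\sum_r\frac{c_r}{r^{3/2}}\cos\Big(r\theta+\frac\pi4\Big).
\]
Fix a smooth function $\chi$, supported in $(-2,2)$ and equal to $1$ on $[-\frac32,\frac32]$. The layer is the slab $0\le t\le4L$, with $L=1$ or $4$, and it contains $L$ pulses:
\begin{equation}
\begin{split}
U&=\omega^{-3/2}\sum_{l=1}^L\chi(t-4l+2)\,P(\Phi_l),\\
\Phi_l&=\omega\big[x-\tfrac12(t-4l+2)^2\big]+\phi_l .
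\end{split}
\label{pulse}
\end{equation}
Here $\phi_1=\phi_2=\phi_3=0$ and $\phi_4=\pi/2$. The phase velocity of each pulse sweeps through $(-2,2)$, so every geodesic falls in step with it once.

Consider a causal geodesic which enters the layer with $\frac12\le H\le2$ and velocity $\bv$. Let $\be$ be the unit vector along $x$, and put $v=\be\cdot\bv$, $\beta=(1-v^2)^2$ and $s_l=4l-2+v$. We let $\omega\to\infty$ with $K$ fixed. All estimates will be uniform in the geodesic.

Since $\partial U=O(\omega^{-1/2})$, both $\dot\bp$ and $\ddot x$ are $O(\omega^{-1/2})$. Along the geodesic we therefore have $\ddot\Phi_l=-\omega[1+O(\omega^{-1/2})]$, and $\Phi_l$ has a single maximum in its pulse. We call the maximal value $\theta_l$. It is attained within $O(\omega^{-1/2})$ of $s_l$, where $\chi=1$. The factor $H_U=H(1-\dot x^2)$ has total variation $O(\omega^{-1/2})$. It follows that
\begin{equation}
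\omega^{1/2}\int_0^t\chi H_U\,e^{ir\Phi_l}dt'\simeq
\sqrt{2\pi/r}\;H(1-v^2)\,e^{i(r\theta_l-\pi/4)}\,\Theta(t-s_l).
\label{sp}
\end{equation}
Here $\Theta$ is the step function, and $\simeq$ means that the difference is bounded and tends to zero uniformly outside any fixed neighborhood of the points $s_l$. Indeed, within a distance $h\omega^{-1/2}$ of its maximum, $\Phi_l$ differs by $O(h^2\omega^{-1/2})$ from a parabola with second derivative $-\omega$, and this yields a Fresnel integral. Farther away $\dot\Phi_l$ is monotonic and $|\dot\Phi_l|\ge h\omega^{1/2}/2$, so an integration by parts bounds the contribution by $O(1/h)$. We let $\omega\to\infty$ and then $h\to\infty$.

We apply Eq.~(\ref{sp}) to $H_{xx}=H_UU_{xx}+O(\omega^{-1})$ and to $\dot p_x=-H_UU_x$. Since $\partial\dot x/\partial p_x=(1-v^2)/H+o(1)$, we obtain
\begin{align}
Q&\simeq-H(1-v^2)\,\be\otimes\be\,\sum_lK(\theta_l)\Theta(t-s_l),\label{Q}\\
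\omega(\dot x-v)&\simeq\beta\sum_l\tilde K(\theta_l)\Theta(t-s_l).\label{vel}
\end{align}
In particular, $\bp$ and $\dot\bx$ change only by $O(1/\omega)$. Then $\dot\Phi_l(s_l)=O(1)$, so
\[
\theta_l=\omega\big[x(s_l)-v^2/2\big]+\phi_l+o(1).
\]
We now integrate Eq.~(\ref{vel}) to find $x(s_l)$. For $L=1$ the result, in terms of the position $x_+$ and velocity $v_+$ at the exit $t=4$, is
\begin{equation}
\theta_1=\omega\big(x_+-2v_++v_+^2/2\big)+o(1).
\label{exit}
\end{equation}
For $L=4$ and $l=2,3$ we get a version of Chirikov's standard map \cite{chirikov},
\begin{equation}
\theta_{l+1}-2\theta_l+\theta_{l-1}=4\beta\tilde K(\theta_l)+\phi_{l+1}-2\phi_l+\phi_{l-1}+o(1).
\label{std}
\end{equation}

By Eq.~(\ref{Q}), the coefficients of Eq.~(\ref{lin}) are bounded. They differ by $o(1)$ in $L^1$ from those obtained by setting $U=0$, freezing $\bp$, and replacing $Q$ by the step function. Now $H_{\bp\bp}\be=(\be-v\bv)/H$ when $U=0$. Gronwall's inequality therefore shows that $\delta\bx$ is within $o(1)$ of the solution, with the same initial data, of
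\begin{equation}
\delta\ddot\bx=(1-v^2)(\be-v\bv)\sum_lK(\theta_l)\,\delta(t-s_l)\;\be\cdot\delta\bx .
\label{kick}
\end{equation}
Write $X(t)=\mathsf A(t)X(0)+\mathsf B(t)\Pi(0)$. For large $\omega$, the matrices $\mathsf A$ and $\mathsf B$ are bounded by a constant depending only on $\max|K|$. For Eq.~(\ref{kick}), $\mathsf A-1$ is a multiple of $(\be-v\bv)\otimes\be$, so $\det\mathsf A=\be\cdot\mathsf A\be$. Hence $\det\mathsf A=j(t)+o(1)$, where
\begin{equation}
\frac{d^2j}{dt^2}=\beta\sum_lK(\theta_l)\,\delta(t-s_l)\,j,\qquad j=1\ \mbox{ for }t<s_1 .
\label{j}
\end{equation}
If we rescale the layer by a factor $T\le1$, replacing $U$ by $U(t/T,x/T)$, the only change is that $\mathsf B$ becomes $T\mathsf B$. For $\alpha\le\frac12$ and $\omega\ge1$, Eq.~(\ref{pulse}) shows that the rescaled layer has
\begin{equation}
\|U\|_{C^{1,\alpha}}\le C\,T^{-1-\alpha}\,\omega^{\alpha-1/2}\,\|P\|_{C^{1,1/2}} .
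\label{norm}
\end{equation}

To reach $\alpha=\frac12$ we need profiles $K$ of order one for which $P$ is small. Given $0<\delta\le\frac12$, we use the martingale-type recursion
\[
F_0=0,\qquad F_i=F_{i-1}+\delta\,(1-F_{i-1}^2)\cos(10^i\theta).
\]
By induction, $|F_i|\le1$, and the $i$-th increment is bounded by $\delta$ and has frequencies in $[\frac34 10^i,\frac54 10^i]$. Denoting the mean over $\theta$ by brackets, we have
\[
\langle F_i^2\rangle=\langle F_{i-1}^2\rangle+\tfrac12\delta^2\langle(1-F_{i-1}^2)^2\rangle .
\]
The last term is at least $\delta^2/8$ as long as $\langle F_{i-1}^2\rangle<\frac12$. Thus $\langle F_i^2\rangle\ge\frac12$ for some $i$, and we take $K=F_i/6$. The passage from $K$ to $P$ is a Fourier multiplier of order $-3/2$, so the $i$-th frequency block of $P$ is bounded by $C\delta\,10^{-3i/2}$. The Littlewood--Paley description of H\"older spaces \cite{stein} then gives
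\begin{equation}
|K|\le\tfrac16,\qquad\langle K^2\rangle\ge\tfrac1{72},\qquad\|P\|_{C^{1,1/2}}\le C\delta .
\label{profile}
\end{equation}

\medskip
We now stack the layers. The $n$-th one occupies $t_n\le t\le t_{n+1}=t_n+4L_nT_n$. For odd $n$ it has the form (\ref{metric}), and for even $n$ the roles of $x$ and $y$ are exchanged. A layer of type I has $L_n=1$ and a profile $K_n$ obeying Eq.~(\ref{profile}) with $\delta=2^{-n}T_n^{3/2}$. A layer of type II has $L_n=4$ and $K_n=\sqrt n\cos\theta$. For (A) all layers are of type I. For (B) the layer is of type II when $n$ is a square, and of type I otherwise. We normalize each geodesic by $H(t_1)=1$, and its solution $(X,\Pi)$ to have norm at most $1$ at $t_1$.

Suppose that the first $n-1$ layers have been chosen. They give a bound on $(X,\Pi)$ at $t_n$ which is uniform over all causal geodesics. The bound on $\mathsf A$ and $\mathsf B$ in the next layer does not depend on $T_n$ or $\delta$. We can therefore choose $T_n\le T_{n-1}/2$ (with $T_0=1$) so small that, for all large $\omega_n$,
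\begin{equation}
|D(t)-j_n(t)D(t_n)|\le4^{-n}\qquad(t_n\le t\le t_{n+1}),
\label{rec}
\end{equation}
where $j_n$ is the rescaled solution of Eq.~(\ref{j}). This choice fixes $K_n$, and we put $\Lambda_n=1+\max|K_n'|$. We then take $\omega_n\ge1$ so large that the following conditions also hold.
\begin{itemize}
\item[(i)] The error in Eq.~(\ref{exit}) or (\ref{std}) is at most $1/(n\Lambda_n)$.
\item[(ii)] Within the layer, $\bp$ and $\dot\bx$ change by at most $2^{-n-2}$, and by at most $2^{-n-2}/(\omega_k\Lambda_k)$ for each $k<n$.
\item[(iii)] For type II, the norm (\ref{norm}) is at most $2^{-n}$ when $\alpha=\frac12-\frac1{n+2}$.
\item[(iv)] On every causal geodesic the scalar curvature exceeds $n$ in absolute value somewhere in the layer.
\item[(v)] For type I, the integrals (\ref{orth}) below are at most $2^{-n}$.
\end{itemize}
Condition (iv) can be met because, before rescaling, the scalar curvature is $\pm2e^{-2U}(U_{tt}-U_{xx})$. For $\frac54\le t-2\le\frac32$ this is $\pm2\omega^{1/2}[(t-2)^2-1]P''(\Phi_1)+o(1)$. There $|\dot\Phi_1|\ge\omega/4$, so $\Phi_1$ runs through full periods.

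We shift $t$ so that $t_n\to0$, and take the metric to be Minkowskian outside the layers. By Eqs.~(\ref{norm}) and (\ref{profile}), a layer of type I has $C^{1,1/2}$ norm at most $C2^{-n}$. Together with (iii), this gives the regularity claimed in (A) and (B). The coordinate speed of light is bounded, so the surfaces $t={\rm const}<0$ are Cauchy surfaces of $t<0$. By (ii), $H$ stays in $[\frac12,2]$, as was assumed above. By Peano's theorem, every causal direction at every point of $\Sigma$ is the final direction of some geodesic.

Consider now a geodesic which arrives at a given point of $\Sigma$ with velocity $(w_x,w_y,w_z)$. For a layer of type I, let $q$ and $w$ be the components of the final position and velocity in the direction of that layer. Since $|t_{n+1}|\le16T_n$, Eq.~(\ref{exit}) and conditions (i) and (ii) show that the phase in this layer is $\vartheta_n(w)+o(1/\Lambda_n)$ as $n\to\infty$, where
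\[
\vartheta_n(w)=\omega_n\big[(q+wt_{n+1})/T_n-2w+w^2/2\big].
\]
By Eq.~(\ref{j}), $j_n(t_{n+1})=1+u_n$, where $|u_n|\le\frac12$ and
\begin{equation}
u_n=b(w)K_n(\vartheta_n(w))+o(1),\qquad b(w)=(2-w)(1-w^2)^2 .
\label{u}
\end{equation}

Let $Z_n(w)$ be either $K_n(\vartheta_n)$ or $K_n(\vartheta_n)^2-\langle K_n^2\rangle$. It is a trigonometric polynomial in $\vartheta_n$ without constant term, and $|Z_n|\le1$. For $k<n$, the integral
\begin{equation}
\Big|\int_{-1}^1Z_nZ_k\,dw\Big|
\label{orth}
\end{equation}
involves finitely many phases $r\vartheta_n+r'\vartheta_k$ with $r\ne0$, whose second derivative is $r\omega_n+r'\omega_k$. By van der Corput's lemma \cite{stein} it tends to zero as $\omega_n\to\infty$, uniformly in the affine parts of the phases. These parts contain all the dependence on the endpoint and on the later layers, so (v) can be met.

Summing over the layers of type I of one parity, we get $\int(\sum_{n\le N}Z_n)^2dw\le CN$. Chebyshev's inequality and the Borel--Cantelli lemma along the squares $N=i^2$, together with $|Z_n|\le1$, give $\sum_{n\le N}Z_n=o(N)$ for almost every $w\in[-1,1]$. Suppose that $w_x$ and $w_y$ avoid the exceptional null sets. This holds almost everywhere in the unit ball, and almost everywhere on the unit sphere. Using $\log(1+u)\le u-u^2/4$ for $|u|\le\frac12$, we find from Eqs.~(\ref{profile}) and (\ref{u}) that
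\begin{equation}
\sum_{n\le N,\ {\rm type\ I}}\log(1+u_n)\le-\frac{b(w_x)^2+b(w_y)^2}{576}\,N+o(N).
\label{lln}
\end{equation}
The coefficient of $N$ is strictly negative, because $w_x^2+w_y^2\le1$.

In every layer $|j_n|\le Cn^2$. Put $B_n=1+u_n$ for type I and $B_n=Cn^2$ for type II, so that $B_n\ge\frac12$. Equation (\ref{rec}) gives $|D(t_{n+1})|\le B_n|D(t_n)|+4^{-n}$, and hence
\[
|D(t_{N+1})|\le\Big(|D(t_1)|+\sum_n2^{-n}\Big)\prod_{n\le N}B_n .
\]
The layers of type II add only $O(\sqrt N\log N)$ to the logarithm of the product. Thus $D(t_N)$ decays exponentially, and by Eq.~(\ref{rec}) $D(t)\to0$. This holds for all solutions $(X,\Pi)$, and hence for all base points.

Finally, at fixed $m$ the map from initial to final data is a pointwise limit of volume-preserving maps. By Fatou's lemma the preimage of an open set has at most the volume of that set, so null sets have null preimages. By Fubini's theorem the exceptional final data form a null set. This proves (A), and the corresponding part of (B).

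To complete (B), suppose that $1/M\le|D|\le M$ near the end of some causal geodesic. Choose the direction, $x$ or $y$, in which $|w|<1$. There are infinitely many layers of type II in this direction, and in them $c=\beta\sqrt n\to\infty$. By Eq.~(\ref{rec}), in all late ones
\[
1/(2M^2)\le|j_n|\le2M^2 .
\]
Before rescaling, $j_n$ is linear on intervals of length at least $1$, so its slopes are at most $4M^2$. Equation (\ref{j}) then gives $|c\cos\theta_l|\le16M^4$ for all four pulses. Consequently $\theta_l=\pi/2+o(1)$ modulo $\pi$, and $\beta\tilde K_n(\theta_l)=c\sin\theta_l=\pm c+o(1)$. The left side of Eq.~(\ref{std}) is therefore $o(1)$ modulo $\pi$. For $l=2$ this says that $4c=o(1)$ modulo $\pi$. For $l=3$ it says that $4c=\pi/2+o(1)$ modulo $\pi$. This contradiction proves (B).

\medskip
We turn to (C), where we may take $\alpha<1$ and $m=1$. After a linear change of coordinates and a dilation, the last part of any geodesic in question lies in the region
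\[
0\le t\le1,\qquad\mathcal D=\{|\bx|\le1,\ |\bp|\le\tfrac18\}
\]
of a chart in which the metric is as close to Minkowskian in $C^{1,\alpha}$ as we wish. Countably many such charts serve all geodesics. We cut off the deviation from flatness outside $|\bx|\le2$. Then $H$ is holomorphic in $\bp$ for $|\bp|<\frac12$, and close to $(1+\bp\cdot\bp)^{1/2}$ in $C^{1,\alpha}$.

It is enough to show that $Q$ is bounded along almost every such geodesic. Indeed, Eq.~(\ref{lin}) then has bounded coefficients, so $X$ has a finite limit. For a base point $t'$ near the end and $\Pi(t')=1$, the matrix $X(t)/(t-t')$ is close to $H_{\bp\bp}$, so the limit of $D$ is not zero.

For $\lambda=1,2,4,\dots$ let $H^\lambda$ be the convolution of $H$, in $\bx$ only, with $\lambda^3\psi(\lambda\bx)$. Here the Fourier transform of $\psi$ is smooth, real and even, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$. Put $f_1=H^1$ and $f_\lambda=H^\lambda-H^{\lambda/2}$. These functions are entire in $\bx$. If $\partial^k$ is any $\bx$-derivative of order $k$, then
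\begin{equation}
|\partial^kf_\lambda|\le C\lambda^{k-1-\alpha}\qquad(|{\rm Im}\,\bx|\le1/\lambda,\ |\bp|\le\tfrac14),
\label{lp}
\end{equation}
and the same holds for their $\bp$-derivatives. In this domain $H^\lambda_\bx$ and $H^\lambda_{\bx\bp}$ are uniformly bounded, and $H^\lambda_{\bp\bp}$ is within $\frac14$ of the identity.

Put $\eps=(2\alpha-1)/20$. Fix a time interval $I_0$ of length $T$, where $1/T$ is a large power of $2$. Constants will not depend on $T$ or $\lambda$. For $z\in\mathcal D$, let $z^\lambda(t)$ be the trajectory of $H^\lambda$ which starts from $z$ at the left end of $I_0$. For $\lambda>1/T$, let $\kappa(\lambda)$ be the largest power of $2$ not exceeding $\lambda^{1-3\eps}$. We call $z$ {\it $\lambda$-good} if
\begin{equation}
\Big|\int_J\partial^kf_\lambda\big(t,z^{\kappa(\lambda)}(t)\big)\,dt\Big|\le\lambda^{k-2-5\eps}
\label{good}
\end{equation}
for all intervals $J\subset I_0$ and all $1\le k\le k_0=2+\lceil1/\eps\rceil$. For $\lambda\le1/T$ every $z$ counts as good.

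We first show that this property controls nearby curves too. For the difference of two curves on an interval $I$, put
\[
\|\cdot\|_I=\sup_I|\delta\bx|+\int_I(|\delta\dot\bx|+|\delta\bp|)\,dt .
\]
Let $z$ be good for all $\lambda\le\nu$. We call a complex curve $\gamma$ on $I\subset I_0$ {\it admissible} if it has $|{\rm Im}\,\bx|\le1/\nu$ and $|\bp|\le\frac14$, and if $\|\gamma-z^{\kappa(\lambda)}\|_I\le\lambda^{-1-\eps}$ for $1/T<\lambda\le\nu$. Along such a curve,
\begin{equation}
\Big|\int_J\partial^kf_\lambda(t,\gamma(t))\,dt\Big|\le C\lambda^{k-2-5\eps}\qquad(k=1,2;\ \lambda\le\nu;\ J\subset I).
\label{robust}
\end{equation}
For $\lambda\le1/T$, Eq.~(\ref{lp}) gives the better bound $CT\lambda^{k-1-\alpha}$. For $\lambda>1/T$ we compare $\gamma$ with $z^{\kappa(\lambda)}$. The change in $\bp$ costs $C\lambda^{k-2-\alpha-\eps}$. We expand the change in $\bx$ in a Taylor series up to order $k_0-2$. An integration by parts in $t$ and Eq.~(\ref{good}) bound the term of order $i$ by $C\lambda^{k-2-5\eps-i\eps}$. The remainder is at most $C\lambda^{k-1-\alpha-(k_0-1)\eps}\le C\lambda^{k-2-\alpha}$. This proves Eq.~(\ref{robust}).

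Summing the bounds for $k=2$, we see that $Q$, computed from the left end of $I$ for $H^\nu$ or for $H^{\nu/2}+\xi f_\nu$ with $0\le\xi\le1$, is $O(T^{5\eps})$. Hence $|Q|\le1$ along admissible curves, and Eq.~(\ref{lin}) has uniformly bounded coefficients there.

Next we show, by induction on $\nu$, that if $z$ is good up to $\nu$ then
\begin{equation}
\|z^\nu-z^{\nu/2}\|_{I_0}\le C\nu^{-1-5\eps}.
\label{close}
\end{equation}
Since $(1-3\eps)(1+5\eps)>1+\eps$, summing such bounds gives, for small $T$,
\begin{equation}
\|z^\mu-z^{\kappa(\lambda)}\|_{I_0}\le C\kappa(\lambda)^{-1-5\eps}\le\tfrac12\lambda^{-1-\eps}\qquad(\kappa(\lambda)\le\mu\le\nu).
\label{close2}
\end{equation}
For the inductive step, let $\gamma_\xi$ be the trajectory of $H^{\nu/2}+\xi f_\nu$ from $z$. By the inductive hypothesis, $\gamma_0$ is admissible. The derivative $\partial_\xi\gamma_\xi$ solves the linearized equations with zero data and sources $\partial_\bp f_\nu$ and $-\partial_\bx f_\nu$. We absorb $\int^t\partial_\bx f_\nu\,dt'$ into $\bY$. As long as $\gamma_\xi$ is admissible, Eqs.~(\ref{lp}) and (\ref{robust}) show that the result is Eq.~(\ref{lin}) with sources $O(\nu^{-1-5\eps})$. Thus $\|\gamma_\xi-\gamma_0\|_{I_0}\le C\nu^{-1-5\eps}$, and $\gamma_\xi$ obeys the bound (\ref{close2}) as well. By continuity it stays admissible up to $\xi=1$, which proves Eq.~(\ref{close}).

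Now fix $\lambda>1/T$, and put $\kappa=\kappa(\lambda)$ and $\rho=\lambda^{-1+\eps}$. Let $G$ be the set of $z\in\mathcal D$ which are good up to $\lambda/2$. Take $z\in G$ and an interval $I\subset I_0$ of length $\sigma\ge\lambda^{-1+2\eps}$. At the left end of $I$, perturb the data of $z^\kappa$ by a complex amount $\zeta=(\delta\bx,\sigma\,\delta\bp)/\rho$ with $|\zeta|\le R$. Here $R$ is a fixed constant, and $T$ is small depending on $R$. As long as the perturbed trajectory of $H^\kappa$ is admissible (with $\nu=\kappa$), Eq.~(\ref{lin}) gives
\begin{equation}
|\delta\bx|+\sigma|\delta\dot\bx|+\sigma|\delta\bp|\le CR\rho\quad\mbox{on }I .
\label{tube}
\end{equation}
We have $\rho\le\lambda^{-\eps}\kappa^{-1-\eps}$ and $\rho/\sigma\le\lambda^{-\eps}$. Hence Eq.~(\ref{close2}) and continuity along rays in $\zeta$ show that all these trajectories are admissible. By Cauchy's estimates, all $\zeta$-derivatives of $\bx(t)/\rho$ and $\bp(t)$ are bounded on a smaller ball.

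For $s<s'$ in $I$, Eq.~(\ref{lin}) and the closeness of $H^\kappa_{\bp\bp}$ to the identity also give
\[
|\bY(s)|\le C\,(|\delta\bx(s)|+|\delta\bx(s')|)/(s'-s)
\]
for any solution of the linearized equations. Thus the Jacobian of $\zeta\mapsto(\bx(s),\bx(s'))/\rho$ has an inverse bounded by $C\sigma/(s'-s)$. This inverse is holomorphic, so the same bound holds for its derivatives on a smaller ball.

Let $F=\partial^kf_\lambda$ and $A=\lambda^{k-1-\alpha}$, and let $S_I=\int_IF\,dt$ along a real trajectory of $H^\kappa$. We claim that for every interval $I\subset I_0$
\begin{equation}
\int_GS_I^2\,dz\le C\,|I|\,\lambda^{-1+2\eps}A^2 .
\label{ms}
\end{equation}
To see this, let $G_I(R)$ be the set of real trajectories which have $|\zeta|\le R$ relative to some $z\in G$, and let $E(I,R)$ be the integral of $S_I^2$ over $G_I(R)$ with the invariant Liouville measure. All these sets will have bounded measure. If $|I|<\lambda^{-1+2\eps}$, the bound (\ref{ms}) follows at once from $|S_I|\le C|I|A$.

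Otherwise divide $I$ into $\ell=\lfloor\lambda^{\eps/2}\rfloor$ equal parts $J$. Choose a cutoff $0\le\eta\le1$, equal to $1$ on $G_I(R)$ and supported in $G_I(2R)$, whose $\zeta$-derivatives are bounded. Then $E(I,R)\le\sum_{J,J'}\int\eta\,S_JS_{J'}$. By Eq.~(\ref{tube}), $G_I(2R)\subset G_J(CR)$, so the equal and adjacent pairs contribute at most $3\sum_JE(J,CR)$. The other pairs are time integrals of
\begin{equation}
\int\eta\,F(s,z(s))\,F(s',z(s'))\,dz,\qquad s'-s\ge\sigma/\ell .
\label{cross}
\end{equation}

The spatial spectrum of $F$ lies in an annulus of radius comparable to $\lambda$. Hence $F=\lambda^{-1}\sum_i\partial_iF_i$, where the $F_i$ have the same spectrum and obey the same bounds. Let $W_i$ be the vector field in $\zeta$ which keeps $\bx(s)$ fixed and moves $\bx(s')/\rho$ with unit speed along the $i$-th axis. Its coefficients and their derivatives are $O(\ell)$, and
\[
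F(s',z(s'))=\frac1{\lambda\rho}\sum_i\Big\{W_i\big[F_i(s',z(s'))\big]-\big(W_i\bp(s')\big)\cdot\partial_\bp F_i\Big\}.
\]
We integrate the first term by parts. The field $W_i$ acts on $F(s,z(s))$ only through $\bp(s)$. We therefore obtain finitely many integrals of the same type as (\ref{cross}), with amplitudes whose $\zeta$-derivatives are bounded, multiplied by $\ell/(\lambda\rho)\le\lambda^{-\eps/2}$. After $\lceil2/\eps\rceil$ repetitions, (\ref{cross}) is seen to be $O(\lambda^{-1}A^2)$. Thus
\[
E(I,R)\le3\sum_JE(J,CR)+C|I|^2\lambda^{-1}A^2 .
\]
Starting from $R=1$, after a number of such steps which depends only on $\eps$, the intervals are shorter than $\lambda^{-1+2\eps}$ and the trivial bound applies. This proves Eq.~(\ref{ms}).

Any interval $J\subset I_0$ is a union of dyadic subintervals of $I_0$ of length at least $1/\lambda$, at most two of each length, and of two pieces shorter than $1/\lambda$. These two pieces contribute $O(A/\lambda)$, which is negligible in Eq.~(\ref{good}). By the Cauchy--Schwarz and Chebyshev inequalities, Eq.~(\ref{ms}) shows that the points of $G$ which are not $\lambda$-good have measure at most
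\[
CT(\log\lambda)^2\,\lambda^{1-2\alpha+12\eps}\le CT\lambda^{-\eps}.
\]
This is where $\alpha>\frac12$ is essential. Summing over $\lambda>1/T$, we find that all $z\in\mathcal D$ outside a set of measure $CT^{1+\eps}$ are good for every $\lambda$.

For such $z$, each $z^\lambda$ is admissible, so $|Q|\le1$ along it. On compact subsets of $\mathcal M$ the functions $H^\lambda$ converge to $H$ with all their $\bx$- and $\bp$-derivatives. Hence $|Q|\le1$ along the true geodesic from $z$, for as long as it stays in $\mathcal M$, $\mathcal D$ and $I_0$.

Now fix a rational time $t'$, and consider the geodesics which stay in $\mathcal D$ from $t'$ until they end, and along which $Q$ is unbounded. Cover $[t',1]$ by at most $1/T$ consecutive intervals of length at most $T$; the estimates above hold equally on a shorter last interval. Each of these geodesics must enter its last interval at a point which is not good for some $\lambda$. The flow in $\mathcal M$ preserves volume, so their data at $t'$ have outer measure at most $CT^\eps$. Letting $T\to0$ proves (C).

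\medskip
Our construction also shows what was missing in Ref.~\cite{nolan}. Let all layers point in the $x$ direction, and replace the $(y,z)$ plane by a sphere of constant radius. The metric then has Nolan's form $-2e^{-2f}du\,dv+r^2d\Omega^2$. The norm $a$ of the radial Jacobi field depends only on the two-dimensional factor. In the flat product, $V$ is proportional to $|a|(\tau-\tau_1)^2$ when $p_y=p_z=0$, where $\tau_1$ is the base point. The proofs above apply, since $|w_x|<1$. Thus $a\to0$ along almost every radial timelike geodesic, and with the layers of (B), $\log|a|$ is unbounded along all of them. Nolan's function $f$ depends on $u+v$ alone, and the resulting Killing field supplies the bounded non-vanishing solution on which the Wronskian argument of Ref.~\cite{ori99} is built. Our $f$ has no such symmetry.

Some limitations remain. The metrics in (A) and (B) violate the null energy condition, because their two-dimensional curvature changes sign. We have not decided whether a continuous metric allows $V\to0$ along {\it every} causal geodesic; on the exceptional null set, (B) gives only the stated alternative. Statement (C) has been proved for timelike geodesics only.

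None of this affects the weakness of the null singularities inside charged and spinning black holes \cite{ori91,ori92}, which was derived from the growth of curvature in proper time. It does show that such an analysis cannot be replaced by an appeal to a $C^0$, or even a $C^1$, extension, even if one is willing to ignore a set of geodesics of measure zero.

\end{document}
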